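\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lifting isometries through polynomials]{Lifting isometries of orbit spaces through invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes proved that the identity component of the isometry group of the orbit space of a compact linear group is induced by equivariant isometries. We reprove this with an elementary argument in place of the theory of smooth isometric flows on orbit spaces. For orbit spaces without boundary the proof quotes no lifting theorem. For orbit spaces with boundary it still quotes Schwarz's theorem on lifting polynomial derivations.
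\end{abstract}

\maketitle

\section{Introduction}

Let a compact group $G$ act orthogonally on a Euclidean vector space $V$. The distance between orbits makes $X=V/G$ a metric space. We give its isometry group $\Isom(X)$ the compact-open topology, and write $\Isom(X)_0$ for the identity component. An isometry of $V$ that commutes with $G$ induces an isometry of $X$. Mendes proved the following converse.

\begin{maintheorem}[\cite{Mendes}]
\label{MT}
Every element of $\Isom(V/G)_0$ is induced by a $G$-equivariant isometry of $V$.
\end{maintheorem}

The argument in \cite{Mendes}, the only earlier one we know, is a short deduction from two substantial theorems. Alexandrino and Radeschi \cite{AR17} proved that isometric flows on orbit spaces are smooth, using their earlier work \cite{AR15}, blow-ups, induction over the strata, and parabolic regularity. Schwarz \cite[Corollary 2.4]{Schwarz80} proved that smooth isotopies of orbit spaces lift, by reducing this to a statement about polynomial vector fields. Mendes then differentiates the smooth lift at the origin.

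We work with polynomials throughout. The squared volume of the principal orbits is a polynomial. Isometries in $\Isom(X)_0$ cannot move its roots along a horizontal line, and this forces them to preserve it. Those that fix the origin therefore preserve harmonic functions, and so act on the graded algebra $\R[V]^G$. This step replaces \cite{AR15}, \cite{AR17}, and the theorem \cite{FY94} that $\Isom(X)$ is a Lie group. It also removes the need for smooth invariant theory.

What remains is to lift a derivation of $\R[V]^G$ to a polynomial vector field. When $X$ has no boundary, that is, no stratum of codimension one, we do this directly, by a dimension count and Hartogs' theorem. This is the case in which \cite{Mendes} derives a formula for $\Isom(X)_0$. When $X$ has boundary, we quote Schwarz's polynomial lifting theorem (Theorem \ref{T:Schwarz} below). That theorem is deep, its proof involves a classification of representations, and we have not been able to avoid it. Thus Theorem \ref{MT} is proved in full, but \emph{in the presence of boundary the simplification is only partial}.

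Several ideas are borrowed. Lemma \ref{L:volume} is equivalent to the invariance of the mean curvature of the orbits, which is proved in \cite{AR15} by counting focal points. The use of the Laplacian to gain regularity also comes from \cite{AR15}; compare \cite{LR18}. Passing to the linear part of a lift is the infinitesimal form of the last step in \cite{Mendes}. The argument for orbit spaces without boundary adapts Schwarz's depth argument and null cone estimate; see \cite{Schwarz80} and \cite[Theorem 8.9]{Schwarz95}.

Section \ref{S:strata} collects two known facts about strata and horizontal lines. Section \ref{S:lifting} proves Theorem \ref{MT}. Section \ref{S:boundary} proves the lifting of derivations when there is no boundary.

\section{Strata and horizontal lines}
\label{S:strata}

Replace $G$ by its image in $\OO(V)$, with Lie algebra $\g$, and let $\pi:V\to X$ be the projection. We identify invariant functions on $V$ with functions on $X$. Put $N_x=(\g x)^\perp$. The line $t\mapsto x+ty$ is \emph{horizontal} if $y\in N_x$. Since $\g$ consists of skew-symmetric maps, this is equivalent to $x\in N_y$, and implies $y\in N_{x+ty}$ for all $t$. The set $x+N_x=N_x$ meets every orbit, for instance at a point of that orbit closest to $x$.

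We recall some standard consequences of the slice theorem \cite{Bredon}. The \emph{strata} of $X$ are the sets of orbits of a fixed type. Near $\pi(x)$ they correspond to the strata of $N_x/G_x$, and the one through $\pi(x)$ has dimension $\dim N_x^{G_x}$. The principal points form an open set $V_0$ of full measure, and $\pi:V_0\to X_0=V_0/G$ is a Riemannian submersion. The tangent cone of $X$ at $\pi(x)$ is $N_x/G_x$. So an isometry $\varphi:V/G\to V'/G'$ with $\varphi\pi(x)=\pi'(x')$ induces an isometry $\psi:N_x/G_x\to N_{x'}/G'_{x'}$, characterized by
\begin{equation}
\label{E:cone}
\psi[y]=[y']\iff \varphi\pi(x+ty)=\pi'(x'+ty')\ \text{ for small } t\geq0.
\end{equation}

\begin{lemma}[cf.\ {\cite[Section 5.1]{GL14}}]
\label{L:strata}
The group $\Isom(X)_0$ preserves each stratum.
\end{lemma}
\begin{proof}
A unit vector $y\in N_x$ is fixed by $G_x$ exactly when $[y]$ is at distance $2$ from the class of some unit vector. Hence all isometries preserve the function $\dim N_x^{G_x}$. Points near $\pi(x)$ of a different orbit type lie on strata of larger dimension. So the orbit type is locally constant, and therefore constant, on each orbit of $\Isom(X)_0$.
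\end{proof}

The main assertion of the next lemma is known from \cite{LT10}; see the discussion of quotient-geodesics in \cite{GL16}. We include a direct proof.

\begin{lemma}
\label{L:lines}
Let $\varphi:V/G\to V'/G'$ be an isometry with $\varphi(0)=0$.
\begin{enumerate}[(a)]
\item It commutes with the involutions induced by $-1$.
\item For every horizontal line $x+ty$ there is a horizontal line $x'+ty'$ with $\varphi\pi(x+ty)=\pi'(x'+ty')$ for all $t\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Radial segments are the only shortest paths to the origin, so $\varphi$ commutes with positive dilations. We use induction on $\dim V/G$.

Choose $x',y'$ as in \eqref{E:cone}. Suppose that the identity in (b) holds on a one-sided neighborhood of $s$. Put $z=x+sy$ and $z'=x'+sy'$, and let $\psi$ be the induced map of the tangent cones at these points. If $\psi$ commutes with $-1$, then by \eqref{E:cone} the identity holds on both sides of $s$. If $z\neq0$, then $\psi[z]=[z']$. As $z$ is fixed by $G_z$, the map $\psi$ is then the product of a linear isometry $\R z\to\R z'$ and an isometry between orbit spaces of lower dimension. By induction it commutes with $-1$. This proves (b) for lines that miss the origin.

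Part (a) is clear if $V/G$ is a point, a ray, or a line. Otherwise, given $y\neq0$, choose $x\in N_y\setminus\R y$. Apply (b) to $x+ty$, dilate by $1/|t|$, and let $t\to\pm\infty$. This gives $\varphi\pi(\pm y)=\pi'(\pm y')$, proving (a). Finally, (a) covers the remaining case $z=0$ of (b), where $\psi=\varphi$.
\end{proof}

\section{Lifting isometries}
\label{S:lifting}

Let $K$ be the identity component of the group of isometries of $X$ that fix the origin. It preserves the function $|x|$, and is compact by the Arzel\`a--Ascoli theorem. By Lemma \ref{L:strata} and the Myers--Steenrod theorem \cite{MS39}, its elements restrict to Riemannian isometries of $X_0$. For $x\in V_0$, let $v(x)$ be the volume of the orbit $Gx$.

\begin{lemma}
\label{L:volume}
We have $v\circ\varphi=v$ for all $\varphi\in K$.
\end{lemma}
\begin{proof}
Let $d$ be the dimension of the principal orbits. Fix an invariant inner product on $\g$, and let $\delta(x)$ be the sum of the squares of the $d\times d$ minors of the map $\g\to V$, $a\mapsto ax$, in orthonormal bases. Then $\delta$ is an invariant polynomial, which vanishes exactly on the orbits of dimension less than $d$. On $V_0$ it is the squared Jacobian of $G/G_x\to Gx$, and hence a constant multiple of $v^2$.

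Fix $x\in V_0$. For $y\in N_x$, let $S_y$ be the shape operator of $Gx$ in the direction $y$. For small $y$, let $j(y)$ be the Jacobian at $d\pi(y)$ of the exponential map of $X_0$ at $\pi(x)$. Let $\Omega\subset N_x$ be an open set close to $0$. Computed with the normal exponential map of $Gx$, the volume of $G(x+\Omega)$ is $v(x)\int_\Omega\det(I-S_y)\,dy$. Computed by integration over the fibers of $\pi$, it is $\int_\Omega v(x+y)j(y)\,dy$. Hence, for small $y$,
\begin{equation}
\label{E:tube}
\frac{\delta(x+y)}{\delta(x)}\,j(y)^2=\det(I-S_y)^2.
\end{equation}

Now fix any $y\in N_x$. For $\varphi\in K$, take $x',y'$ from Lemma \ref{L:lines}(b) and put
\[
p_\varphi(t)=\frac{\delta(\varphi\pi(x+ty))}{\delta(\varphi\pi(x))}=\frac{\delta(x'+ty')}{\delta(x')}.
\]
The second expression shows that $p_\varphi$ is a polynomial of degree at most $2d$ with $p_\varphi(0)=1$. The first shows that it depends continuously on $\varphi$.

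We claim that every complex root of $p_\varphi$ is a root of $p_{\rm id}$. For real roots this follows from Lemma \ref{L:strata}. For the others, apply \eqref{E:tube} at $x$ and at $x'$. The two Jacobians agree because $\varphi$ is an isometry of $X_0$, so we get the polynomial identity
\[
p_\varphi(t)\det(I-tS_y)^2=p_{\rm id}(t)\det(I-tS_{y'})^2.
\]
Since $S_{y'}$ is symmetric, the last determinant has only real roots. The claim follows.

There are thus only finitely many possibilities for $p_\varphi$. As $K$ is connected, $p_\varphi=p_{\rm id}$. Since $y$ was arbitrary and $x+N_x$ meets every orbit, $\delta\circ\varphi$ is a constant multiple of $\delta$. The two functions have the same maximum on the unit ball, so they are equal.
\end{proof}

\begin{proposition}
\label{P:polynomial}
If $\varphi\in K$ and $f$ is an invariant homogeneous polynomial of degree $k$, then so is $f\circ\varphi$.
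\end{proposition}
\begin{proof}
The decomposition $f=\sum_i|x|^{2i}f_i$ with $f_i$ harmonic is unique, so the $f_i$ are invariant. We may therefore assume that $f$ is harmonic. The function $f\circ\varphi$ is locally Lipschitz on $V$ and smooth on $V_0$. By Lemma \ref{L:volume}, $\varphi$ preserves both the Riemannian metric of $X_0$ and the push-forward $v\,d{\rm vol}$ of Lebesgue measure. So for invariant $u\in C^\infty_c(V)$,
\[
\int_V\langle\nabla(f\circ\varphi),\nabla u\rangle
=\int_V\langle\nabla f,\nabla(u\circ\varphi^{-1})\rangle=0,
\]
because $u\circ\varphi^{-1}$ is Lipschitz with compact support. For arbitrary $u\in C^\infty_c(V)$, the first integral is unchanged when $u$ is averaged over $G$, so it vanishes too. By Weyl's lemma, $f\circ\varphi$ is harmonic. It is bounded by a multiple of $|x|^k$ on all of $V$, so by Liouville's theorem it is a homogeneous polynomial of degree $k$.
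\end{proof}

The last ingredient is the following result \cite[Theorem 0.2 and Section 6]{Schwarz80}. We quote it when $X$ has boundary, and prove it in Section \ref{S:boundary} otherwise.

\begin{theorem}[Schwarz]
\label{T:Schwarz}
Let $D$ be a derivation of $\R[V]^G$ that preserves, for each stratum, the ideal of invariants vanishing on it. Then there is a polynomial map $\eta:V\to V$ with $Df(x)=df_x(\eta(x))$ for all $f\in\R[V]^G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\varphi\in\Isom(X)_0$. By Lemma \ref{L:strata}, $\varphi(0)$ is a $G$-fixed vector, so translation by $-\varphi(0)$ is an equivariant isometry of $V$. Composing each $\varphi$ with this translation maps $\Isom(X)_0$ continuously into the stabilizer of the origin, and fixes the identity. We may therefore assume $\varphi\in K$.

By Proposition \ref{P:polynomial}, $K$ acts continuously on each graded piece of $\R[V]^G$. Finitely many invariants separate the orbits, so $K$ acts faithfully on a finite sum of these pieces. Hence $K$ is a compact connected Lie group, and $\varphi=\varphi_1$ for a one-parameter subgroup $\varphi_t$. Write $f\circ\varphi_t=e^{tD}f$. Then $D$ is a derivation that preserves degrees and kills $|x|^2$. By Lemma \ref{L:strata} it preserves the ideals of the strata.

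Let $A$ be the linear part of the map $\eta$ in Theorem \ref{T:Schwarz}. Comparing degrees gives
\[
Df(x)=df_x(Ax)\qquad\text{for all } f\in\R[V]^G.
\]
The same identity holds for $g^{-1}Ag$, $g\in G$, so after averaging we may assume that $A$ commutes with $G$. Taking $f=|x|^2$ shows that $A$ is skew-symmetric. Thus $e^A$ is an equivariant isometry, and $f\circ e^A=e^Df=f\circ\varphi$ for all $f\in\R[V]^G$. Since invariants separate orbits, $e^A$ induces $\varphi$.
\end{proof}

\begin{remark}
Connectedness is already needed in Lemma \ref{L:volume}. Take $\SO(2)\times\SO(3)$ acting on $\R^2\oplus\R^3$, an example from \cite{Mendes}. Here $X$ is the quadrant $a,b\geq0$, and $v$ is a multiple of $ab^2$. The isometry that exchanges $a$ and $b$ keeps the roots of $\delta$ along each horizontal line, but changes their multiplicities.
\end{remark}

\section{Orbit spaces without boundary}
\label{S:boundary}

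In this section $X$ has no boundary. Then the principal isotropy group $H$ is trivial. Indeed, $X$ is isometric to $V^H/N_G(H)$ (see \cite{LR79,GL14}), and representations with isometric orbit spaces without boundary have the same dimension \cite[Proposition 1.1]{GL14}. So $V^H=V$.

We use Luna's slice theorem \cite{Luna} in the following form; see \cite[Section 5]{Schwarz80} for the comparison of real and complex slices. Partition $V_\C$ according to the type of the closed orbit in $\overline{G_\C z}$. The pieces $Y_L$ are indexed by the finitely many conjugacy classes of isotropy groups $L=G_x$ of real points. Write $N_x=N_x^L\oplus W$, and let $\mathcal N\subset W_\C$ be the \emph{null cone}, the set of points whose $L_\C$-orbit has $0$ in its closure. Near $Y_L$, the $G_\C$-variety $V_\C$ is \'etale-locally isomorphic to $G_\C\times_{L_\C}(N_x)_\C$, and $Y_L$ corresponds to $G_\C\times_{L_\C}((N_x^L)_\C\times\mathcal N)$. The piece $Y_1$ of the trivial group is open, and is a principal $G_\C$-bundle over a smooth open subset of $Z=\operatorname{Spec}\C[V_\C]^{G_\C}$.

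Let $U\supset Y_1$ be the Zariski open set of points of $V_\C$ with finite isotropy group.

\begin{lemma}
\label{L:codim}
We have $\codim(V_\C\setminus Y_1)\geq2$ and $\codim(V_\C\setminus U)\geq3$.
\end{lemma}
\begin{proof}
Let $L\neq1$ be as above. It suffices to show that $\mathcal N$ has codimension at least $2$ in $W_\C$, and that its points with infinite isotropy have codimension at least $3$ in $W_\C$. The action of $L$ on $W$ has trivial principal isotropy group, and $W/L$ has no boundary. In particular $c=\dim W/L=\dim W-\dim L$ is at least $2$. If $L$ is finite, then $\mathcal N=\{0\}$ and we are done.

Let $L$ be infinite, with maximal torus $T$ of dimension $r\geq1$. If $c=2$, the absence of boundary forces $L$ to act freely on the unit sphere of $W$. Then a sphere of dimension at least $2$ fibers over a circle, which is impossible. So $c\geq3$.

By the Hilbert--Mumford criterion, $\mathcal N$ is a finite union of sets $L_\C W_\lambda$, where $W_\lambda$ is the sum of the weight spaces whose weights are positive on $\lambda\in\operatorname{Lie}(T)$. A small perturbation of $\lambda$ can only enlarge $W_\lambda$, so we may take $\lambda$ generic. The nonzero weights come in opposite pairs, so $\dim W_\lambda=\frac12(\dim W-\dim W^T)$. Moreover, $W_\lambda$ is stable under a Borel subgroup, which has codimension $\frac12(\dim L-r)$ in $L_\C$. Therefore
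\[
\codim\mathcal N\geq\tfrac12\,(c+r+\dim W^T)\geq2.
\]
This gives $\codim\mathcal N\geq3$ unless $c=3$, $r=1$, and $W^T=0$. In that case $\dim L$ is $1$ or $3$. If $\dim L=3$, then $\dim W=6$. This cannot happen, because a real representation of $\SU(2)$ without zero weight has dimension divisible by $4$. If $\dim L=1$, then $\dim W=4$, and the origin is the only point of $W_\C$ with infinite isotropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Schwarz} when $X$ has no boundary]
The spaces $V_\C/\g_\C z$ form a vector bundle $E$ over $U$, with an exact sequence
\[
0\to\mathcal O_U\otimes\g_\C\to\mathcal O_U\otimes V_\C\to E\to0.
\]
Over $Y_1$, the bundle $E$ is the pull-back of the tangent bundle of $Z$. So $D$, which is a vector field on $Z$, defines a section of $E$ over $Y_1$. By Lemma \ref{L:codim} and Hartogs' theorem, this section extends to $U$.

The complement of $U$ in the affine space $V_\C$ has codimension at least $3$, so $H^1(U,\mathcal O_U)=0$ by \cite[Theorem 3.8]{Hartshorne}. Hence the section lifts to a regular map $\eta:U\to V_\C$, which is polynomial by Hartogs' theorem. For $f\in\R[V]^G$, the identity $Df=df(\eta)$ holds on $Y_1$, and therefore everywhere. The real part of $\eta|_V$ is the required map.
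\end{proof}

\begin{remark}
Lemma \ref{L:codim} can fail when there is boundary. For $\Sp(1)$ acting on $\HH$, the complexification is $\operatorname{SL}(2,\C)$ acting on $2\times2$ matrices by left multiplication, and the complement of $U$ is the hypersurface $\det=0$. This is why the argument above does not prove Theorem \ref{T:Schwarz} in general.
\end{remark}

\end{document}
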